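\documentclass[11pt,oneside,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
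\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Weak separation and finite type]{Weak separation and finite type for self-similar sets of full dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lau and Ngai asked whether the weak separation condition implies the generalised finite type condition. We consider their question for self-similar sets of dimension $d$ in $\RR^d$, with no restriction on contraction ratios or rotations. On the line we answer it positively for every such set, extending theorems of Feng and Hare--Hare--Rutar for intervals. For $d \ge 2$ we answer it positively whenever the boundary of the attractor contains no line segment, and we show that nearby cylinders then have only finitely many relative positions. The second result rests on a rigidity theorem: if a partition of a ball survives arbitrarily small nontrivial motions of its parts, then the boundary of some part contains a smooth arc.
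\end{abstract}

\maketitle

\section{Introduction}

Bernoulli convolutions and expansions in non-integer bases lead to self-similar sets whose cylinders overlap. Such sets remain tractable when cylinders that are very close to one another must coincide. This article concerns two ways of making that requirement precise, one topological and one combinatorial, and shows that they agree for large classes of attractors of full dimension.

We prove the following.
\begin{enumerate}[label=(\arabic*)]
\item On the line, weak separation implies generalised finite type for every attractor of dimension one (Theorem~\ref{thm:intro_line}).
\item In $\RR^d$ with $d\ge2$, the same implication holds for every attractor of dimension $d$ whose boundary contains no line segment (Theorem~\ref{thm:intro_higher}).
\item A partition of a ball is rigid under small similarities unless the boundary of one of its parts contains a smooth arc (Theorem~\ref{thm:intro_rigid}).
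\end{enumerate}

For us an iterated function system is a finite family $\{S_1,\ldots,S_N\}$ of contracting similarities of $\RR^d$. Its \emph{attractor} is the nonempty compact set $K$ with $K=\bigcup_i S_i(K)$. For a word $\sigma=\sigma_1\cdots\sigma_n$ we put $S_\sigma=S_{\sigma_1}\cdots S_{\sigma_n}$. The position of a cylinder $S_\tau(K)$ relative to $S_\sigma(K)$ is recorded by the \emph{neighbour map} $S_\sigma^{-1}S_\tau$ of Bandt--Graf \cite{BG92}.

The \emph{weak separation condition} of Lau--Ngai \cite{LN99}, in the form given by Zerner \cite{Zer96}, says that the identity is isolated among the neighbour maps. It has strong qualitative consequences but comes with no finite description of the overlaps. The \emph{generalised finite type condition} of Lau--Ngai \cite{LN07}, which extends a condition of Ngai--Wang \cite{NW01}, does give such a description. It asks for a bounded invariant open set $V$ such that only finitely many neighbour maps arise from intersecting sets $S_\sigma(V)$ and $S_\tau(V)$ of the same generation. Questions about the system then become questions about a finite graph (see also Bandt--Barnsley \cite{BB24}).

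Generalised finite type implies weak separation, and Lau and Ngai \cite{LN07} raised the question of the converse. They observed that it can fail for attractors contained in a hyperplane. Feng \cite{Fen16} proved it when $K$ is an interval and the maps have a common positive ratio; this was the main step in his solution of a problem of Erd\H{o}s, Jo\'o and Komornik. Hare, Hare and Rutar \cite{HHR21} allowed arbitrary ratios, and asked whether $K$ needs to be an interval. In both theorems $V$ can be taken to be the interior of the convex hull of $K$. Hare \cite{Har24} showed that this conclusion fails for some attractors of dimension less than one. We show that it never fails in dimension one.

\begin{mainthm}[cf.~Section~\ref{sec:line}]\label{thm:intro_line}
Suppose that an iterated function system on $\RR$ satisfies the weak separation condition and that $\dim_H K=1$. Then it satisfies the generalised finite type condition, with $V$ the interior of the convex hull of $K$.
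\end{mainthm}

Less is known in higher dimensions. Hare and Prandi \cite{HP25} treat attractors that are cubes, under restrictions on the rotations, and Bandt \cite{Ban23} obtains finite type in the plane from arithmetic hypotheses on the maps. Our second theorem applies to attractors with fractal boundary and makes no arithmetic assumption.

\begin{mainthm}[cf.~Theorem~\ref{thm:flc}]\label{thm:intro_higher}
Let $d\ge2$. Suppose that an iterated function system on $\RR^d$ satisfies the weak separation condition, that $\dim_H K=d$, and that $\partial K$ contains no line segment. Then it satisfies the generalised finite type condition with respect to every nonempty bounded invariant open set.
\end{mainthm}

The hypothesis on $\partial K$ is automatic for expansions in a complex base whose argument is not a rational multiple of $\pi$. This gives a planar counterpart of Feng's finite type theorem (Corollary~\ref{cor:complex}). We do not settle the question of Lau and Ngai for attractors of dimension less than $d$, or for $d\ge2$ when $\partial K$ contains a segment. In the latter case the strong conclusion of Theorem~\ref{thm:intro_higher} can fail (Example~\ref{ex:kenyon}).

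Infinitely many relative positions could arise in two ways. Groups of cylinders could slide against each other, or they could overlap in thinner and thinner layers. Kenyon \cite{Ken92a} showed that in planar tilings by Jordan domains, sliding happens only along straight lines and circles. We need a statement of this kind for sets that may be disconnected and may have any dimension. By an \emph{arc} we mean an embedded $C^1$ image of an interval of positive length.

\begin{mainthm}[Rigidity of partitions; cf.~Section~\ref{sec:rigid}]\label{thm:intro_rigid}
Let $d\ge2$ and let $B\subseteq\RR^d$ be an open ball. Let $A_1,\ldots,A_c$ be compact sets, each of which meets $B$ and is the closure of its interior, with $\sum_a 1_{A_a}=1$ almost everywhere on $B$. Suppose that no $\partial A_a$ contains an arc. If $\gamma_1,\ldots,\gamma_c$ are similarities sufficiently close to the identity and $\sum_a 1_{\gamma_aA_a}=1$ almost everywhere on $B$, then $\gamma_1=\cdots=\gamma_c$.
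\end{mainthm}

To prove this we show that a nontrivial motion forces the indicator function of some union of parts to satisfy a linear differential equation. Holmgren's theorem then constrains its boundary. Thin overlaps are excluded by a separate induction on the number of independent groups of cylinders that meet at a point.

\subsection*{Structure of the paper}
Section~\ref{sec:wsc} recalls the separation conditions and introduces the limits of magnified systems, which we call hierarchies. Section~\ref{sec:line} proves Theorem~\ref{thm:intro_line}, and Section~\ref{sec:rigid} proves Theorem~\ref{thm:intro_rigid}. Section~\ref{sec:higher} proves Theorem~\ref{thm:intro_higher} and ends with examples. Sections~\ref{sec:rigid} and~\ref{sec:higher} do not use Section~\ref{sec:line}.

\section{Weakly separated systems and their hierarchies}\label{sec:wsc}

\subsection{Separation conditions}

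Let $G$ be the group of similarities of $\RR^d$. We write $r(f)$ for the ratio of $f\in G$, and $\delta_s$ for the dilation $x\mapsto sx$. Put $\rho\coloneqq\min_i r(S_i)$, and let $\Gamma\subseteq G$ be the monoid generated by the $S_i$. Words that define the same map give the same element of $\Gamma$.

We call elements of $G$ \emph{pieces}, and say that a piece $f$ meets, contains or covers a set when $fK$ does. The pieces $fS_i$ are the \emph{children} of $f$, and the elements of $f\Gamma$ are its \emph{descendants}. Parents and ancestors are defined accordingly. For $0<s<1$ let
\[
\Gamma_s\coloneqq\{S_\sigma \mid r(S_\sigma)\le s<r(S_{\sigma^-})\},
\]
where $\sigma^-$ is $\sigma$ without its last letter. Then $K=\bigcup_{f\in\Gamma_s}fK$, and $p\Gamma_s\subseteq\Gamma_{r(p)s}$ for $p\in\Gamma$.

\begin{dfn}\label{dfn:wsc}
The system satisfies the \emph{weak separation condition} if there is an open neighbourhood $U$ of $\id$ in $G$ with $f^{-1}g\notin U$ for all distinct $f,g\in\Gamma$. It satisfies the \emph{generalised finite type condition} with respect to a nonempty bounded open set $V$ if $S_iV\subseteq V$ for all $i$ and
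\[
\Ee(V)\coloneqq\bigcup_{0<s<1}\{f^{-1}g \mid f,g\in\Gamma_s,\ fV\cap gV\ne\varnothing\}
\]
is finite.
\end{dfn}

These agree with the original definitions by \cite[Theorem~1]{Zer96}, when $K$ is not contained in a hyperplane, and by \cite[Theorem~4.1]{DLN13}. Except in Theorem~\ref{thm:intro_rigid}, which involves no iterated function system, we work under the following hypothesis.

\begin{ass}\label{ass}
The weak separation condition holds with neighbourhood $U$, and $\dim_HK=d$. We normalise so that $\diam K=1$.
\end{ass}

The set
\[
\Qq\coloneqq\{f\in G \mid \rho^2\le r(f)\le1,\ fK\cap\ol{B}(0,1)\ne\varnothing\}
\]
is compact. So there is an integer $M$ such that, if $H\subseteq G$ satisfies $f^{-1}g\notin U$ for all distinct $f,g\in H$, then
\begin{equation}\label{eq:M}
|H\cap p\Qq|\le M\quad\text{for all }p\in G.
\end{equation}

A bounded set is \emph{porous} if there is $c>0$ such that every ball of radius $s\le1$ centred on it contains a ball of radius $cs$ that misses it. It is standard that the $t$-neighbourhood of a porous set has measure $O(t^\theta)$ for some $\theta>0$. In particular the set is null and has dimension less than $d$. The next lemma uses the familiar device of a ball meeting as many cylinders as possible (cf.~\cite{Sch94,Zer96,Fen16,HHR21}).

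\begin{lem}\label{lem:basic}
The set $K$ is the closure of its interior, and $\partial K$ is porous. Moreover, there is $\kappa>0$ with the following property: if $f,g\in\Gamma$ and $fK\cap gK$ contains a ball of radius $s$, then $f$ and $g$ have a common descendant of ratio at least $\kappa s$.
\end{lem}
\begin{proof}
For an open ball $B$ of radius $s<1$, let $\mathcal N(B)$ be the set of $f\in\Gamma_s$ that meet $B$. By \eqref{eq:M} there is a ball $B_0$, of radius $s_0$, that maximises $|\mathcal N(B_0)|$. For $p\in\Gamma$ we have $p\mathcal N(B_0)\subseteq\mathcal N(pB_0)$, so
\begin{equation}\label{eq:max}
\mathcal N(pB_0)=p\mathcal N(B_0).
\end{equation}
In particular, $K\cap pB_0=p(K\cap B_0)$. Since $B_0$ meets $K$, we also have $pB_0\subseteq B(x,3r(p))$ for every $x\in pK$.

If $K$ had empty interior, then $B_0$ would contain a ball missing $K$, and its images under $\Gamma$ would make $K$ porous. So $K$ contains a ball. The images of this ball under $\Gamma$ give the first statement.

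Now suppose that $B(x,s)\subseteq fK\cap gK$. Choose a descendant $p$ of $f$ containing $x$ with $\rho s/3<r(p)\le s/3$. Then $pB_0\subseteq gK$ and $r(p)<r(g)$, so some descendant $q$ of $g$ lies in $\mathcal N(pB_0)$. By \eqref{eq:max}, $q$ is also a descendant of $f$, and $r(q)\ge\rho^2s_0s/3$.
\end{proof}

\subsection{Hierarchies}

We collect the properties of $\Gamma$ that survive magnification at an interior point of $K$.

\begin{dfn}
A \emph{hierarchy} is a set $H\subseteq G$ such that
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $f^{-1}g\notin U$ for all distinct $f,g\in H$;
\item\label{H2} every child of a piece of $H$ is in $H$, and every piece of $H$ has a parent in $H$;
\item\label{H3} the pieces of $H$ cover $\RR^d$; and
\item\label{H4} if $f,g\in H$ and $fK\cap gK$ contains a ball of radius $s$, then $f$ and $g$ have a common descendant of ratio at least $\kappa s$.
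\end{enumerate}
The \emph{components} of $H$ are the connected components of the graph on $H$ that joins each piece to its children. The \emph{region} of a component $C$ is $\bigcup_{f\in C}fK$.
\end{dfn}

If $H$ is a hierarchy, then so is $pH$ for every $p\in G$. Choose a word $\omega$ with $S_\omega K\subseteq\interior K$. By Lemma~\ref{lem:basic}, the increasing union
\[
H_*\coloneqq\bigcup_{n\ge0}S_\omega^{-n}\Gamma
\]
is a hierarchy containing $\Gamma$.

\begin{lem}\label{lem:components}
A hierarchy has at most $M$ components. Their regions are closed and unbounded, each is the closure of its interior, and any two meet in a null set.
\end{lem}
\begin{proof}
Any finitely many pieces have ancestors in $\delta_s\Qq$ for large $s$, so \eqref{eq:M} bounds the number of components. By \ref{H2}, a region contains pieces of all sizes. For each $s>0$ it is the locally finite union of the pieces of its component with ratio in $[\rho s,s]$. Pieces in different components have disjoint interiors by \ref{H4}, and $\partial K$ is null.
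\end{proof}

As in the theory of tiling spaces, we take limits in the Chabauty topology on closed subsets of $G$. Thus $H_n\to H$ if every $f\in H$ is a limit of elements $f_n\in H_n$, and every accumulation point of a sequence $f_n\in H_n$ lies in $H$. This topology is compact and metrisable.

\begin{lem}\label{lem:limits}
Let $H_n$ be hierarchies with $H_n\to H$. Then $H$ is a hierarchy, and for each component $C$ of $H$ there are $\gamma_{n,C}\to\id$ in $G$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item For any $f,g\in C$ and all large $n$, the pieces $\gamma_{n,C}f$ and $\gamma_{n,C}g$ belong to $H_n$ and lie in one component.
\item For any compact $Q\subseteq G$ and all large $n$, every element of $H_n\cap Q$ has the form $\gamma_{n,C}f$ with $C$ a component and $f\in C\cap Q$.
\end{enumerate}
\end{lem}
\begin{proof}
Conditions \ref{H1} and \ref{H2} pass to the limit because $U$ is open and there are finitely many $S_i$. Condition \ref{H3} passes to the limit because it is witnessed by pieces with ratio in $[\rho,1]$. For \ref{H4}, take $f_n\to f$ and $g_n\to g$, and let $s'<s$. For large $n$ the set $f_nK\cap g_nK$ contains a ball of radius $s'$. The words that lead to the resulting common descendant have bounded length, so we may pass to a subsequence on which they are constant, and then let $s'\to s$.

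By \ref{H1}, two sequences of elements of $H_n$ with the same limit eventually agree. Fix $f\in C$ and $f_n\in H_n$ with $f_n\to f$, and put $\gamma_{n,C}\coloneqq f_nf^{-1}$. If $g_n\in H_n$ and $g_n\to g$, then $g_nS_i\in H_n$ and $g_nS_i\to gS_i$. So $g_ng^{-1}$ is eventually unchanged as $g$ moves along an edge of $C$. This gives (i). Statement (ii) follows from (i) and the compactness of $Q$.
\end{proof}

We call $\gamma_{n,C}$ the \emph{displacement} of $C$.

\subsection{Chains}

\begin{dfn}
The \emph{value} of a pair of pieces $(f,g)$ is $f^{-1}g$, and its \emph{size} is $\max\{r(f),r(g)\}$. The pair is \emph{balanced} if $\rho\le r(f)/r(g)\le\rho^{-1}$. A \emph{chain} is a finite or infinite sequence of pairs in which each pair is obtained from the previous one by replacing a member of largest ratio with one of its children.
\end{dfn}

Each value can be followed in a chain by at most $2N$ values. Every two steps multiply the size by at most $\max_ir(S_i)$. A balanced pair is followed only by balanced pairs, and every infinite chain eventually becomes balanced.

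\begin{lem}\label{lem:chain}
For $f,g\in\Gamma_s$ there is a chain in $\Gamma$ from $(\id,\id)$ to $(f,g)$.
\end{lem}
\begin{proof}
Write $f=S_\sigma$ and $g=S_\tau$ as in the definition of $\Gamma_s$. Starting with empty prefixes of $\sigma$ and $\tau$, repeatedly lengthen a prefix of largest ratio. Proper prefixes have ratio greater than $s$ and the full words have ratio at most $s$, so this process continues until both words are complete.
\end{proof}

\section{Attractors on the line}\label{sec:line}

In this section $d=1$, and we take the convex hull of $K$ to be $J=[0,1]$. The \emph{width} of a pair $(f,g)$ is the length of $fJ\cap gJ$ divided by the size of the pair. It depends only on the value.

When $K$ is an interval, \ref{H4} shows at once that there are finitely many values of width at least a given constant. In general two copies of $K$ can interleave without overlapping. We use instead that the pieces must cover the line without gaps.

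\begin{prop}\label{prop:wide}
For each $w>0$, the balanced pairs in $\Gamma$ of width at least $w$ have finitely many values.
\end{prop}
\begin{proof}
Suppose that $(f_n,g_n)$ are such pairs with distinct values $h_n$. Put $H_n\coloneqq f_n^{-1}H_*$. Passing to a subsequence, we may assume that $H_n\to H$ and $h_n\to h$. Then $\id,h\in H$, and $J\cap hJ$ has positive length. Let $A_1,\ldots,A_c$ be the regions of $H$ and let $\gamma_{n,i}$ be the displacements. By Lemma~\ref{lem:limits}, the sets $\gamma_{n,i}A_i$ cover any given bounded interval when $n$ is large. Since the $h_n$ are distinct, the components of $\id$ and $h$ have different displacements for all large $n$.

We first differentiate the covering condition. Let $I\subseteq\{1,\ldots,c\}$, and let $\Omega$ be an open interval that misses $A_i$ for all $i\notin I$. Suppose that the $\gamma_{n,i}$ with $i\in I$ are not all equal for infinitely many $n$. Fix $i_0\in I$ and a norm on the affine maps. Put $\eta_{n,i}\coloneqq\gamma_{n,i}^{-1}\gamma_{n,i_0}$ and $\eps_n\coloneqq\max_{i\in I}\|\eta_{n,i}-\id\|$. Along a subsequence, $(\id-\eta_{n,i})/\eps_n$ converges to an affine function $X_i$. These functions are not all equal, since $X_{i_0}=0$ and some $X_i$ has norm one. On each compact subset of $\Omega$, for large $n$,
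\[
\sum_{i\in I}1_{A_i}\circ\eta_{n,i}\ge1=\sum_{i\in I}1_{A_i}\quad\text{almost everywhere}.
\]
Subtracting and dividing by $\eps_n$ gives, in the sense of distributions,
\begin{equation}\label{eq:nogap}
\sum_{i\in I}X_i\cdot(1_{A_i})'\le0\quad\text{on }\Omega.
\end{equation}

Let $I$ index the regions that are unbounded above. We claim that their displacements agree for all large $n$. Otherwise \eqref{eq:nogap} holds on a ray $\Omega=(T,\infty)$. Increasing $T$, we may assume that distinct functions among the $X_i$ differ by at least some $e>0$ throughout $\Omega$. Put $Y\coloneqq\sum_{i\in I}X_i1_{A_i}$ and $C\coloneqq\max_i|X_i'|$. Then $Y'\le C$ by \eqref{eq:nogap}. So outside a null set, if $x\in A_i$, $y\in A_j$ and $T<x<y$, then
\[
X_j(y)-X_i(y)\le2C(y-x).
\]
When $2C(y-x)<e$ this forces $X_j\le X_i$ on $\Omega$. Inserting intermediate points gives the same conclusion for all such $x<y$. Each $A_i$ with $i\in I$ has positive measure in every ray $(t,\infty)$, so all the $X_i$ are equal. This contradiction proves the claim.

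In the same way, the regions that are unbounded below eventually have a common displacement. Every region is unbounded and the displacements are not all equal, so the regions fall into two disjoint families. Their unions $L$ and $R$ are bounded above and below, respectively. One contains $K$ and the other contains $hK$.

Now apply \eqref{eq:nogap} to all the regions, with $\Omega=\RR$. Since $1_L=1-1_R$ almost everywhere, we obtain $X\cdot(1_R)'\le0$ for a nonzero affine function $X$. So, up to a null set, $1_R$ is nondecreasing on $\{X<0\}$ and nonincreasing on $\{X>0\}$. It equals $0$ near $-\infty$ and $1$ near $+\infty$. If $\{X>0\}$ is nonempty, it is therefore a left ray on which $1_R=0$ or a right ray on which $1_R=1$. In every case $1_R$ is nondecreasing. Hence $L$ and $R$ are opposite closed rays with a common endpoint, and $J\cap hJ$ has length zero. This is a contradiction.
\end{proof}

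Small widths are excluded by the argument of Feng \cite{Fen16} and Hare--Hare--Rutar \cite{HHR21}.

\begin{proof}[Proof of Theorem~\ref{thm:intro_line}]
Choose $0<w<\rho$ so that every $S_iJ$ meeting $[0,w]$ contains $0$, and every $S_iJ$ meeting $[1-w,1]$ contains $1$. By Lemma~\ref{lem:chain}, each element of $\Ee(\interior J)$ is the last value of a chain starting at $(\id,\id)$. All pairs in this chain are balanced and have positive width. Consider one of its steps, say from $(f,g)$ to $(fS_i,g)$.

Suppose that $(f,g)$ has width less than $w$. Then $fJ\cap gJ$ is shorter than both intervals, so it contains an endpoint of $fJ$. The interval $fS_iJ$ meets $fJ\cap gJ$, so by the choice of $w$ it contains that endpoint, and hence all of $fJ\cap gJ$. Thus the width does not decrease.

If $(f,g)$ has width at least $w$, then Proposition~\ref{prop:wide} places the next value in a fixed finite set. It follows that widths along all these chains have a common positive lower bound. A second application of Proposition~\ref{prop:wide} shows that $\Ee(\interior J)$ is finite.
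\end{proof}

\section{Rigidity of partitions}\label{sec:rigid}

For the rest of the article $d\ge2$.

\subsection{Indicator functions that solve differential equations}

Let $Z$ be a relatively closed subset of an open ball $B$. A pair $(x,\xi)$ with $x\in Z$ and $\xi\ne0$ is an \emph{exterior normal} of $Z$ if there is a real $C^2$ function $\phi$ with $\nabla\phi(x)=\xi$ whose restriction to $Z$ has a maximum at $x$. We write $N_e(Z)$ for the set of exterior normals. By considering balls that touch $Z$ from outside, one sees that their base points form a dense subset of $\partial Z\cap B$.

We use two classical results. The first is Holmgren's uniqueness theorem, and the second is due to Bony, H\"ormander and Sj\"ostrand.

\begin{thm}[{\cite[Theorems~8.6.5 and~8.5.9]{Hor90}}]\label{thm:hormander}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If a distribution $u$ on $B$ is annihilated by a linear differential operator with analytic coefficients, then the principal symbol of the operator vanishes on $N_e(\supp u)$.
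\item Let $q(x,\xi)$ be a smooth real function that vanishes on $N_e(Z)$. A solution of $\dot x=\nabla_\xi q$, $\dot\xi=-\nabla_xq$ that starts in $N_e(Z)$ stays in $N_e(Z)$ for all sufficiently small times.
\end{enumerate}
\end{thm}

Let $\Dd$ be the Weyl algebra of linear differential operators on $\RR^d$ with real polynomial coefficients.

\begin{lem}\label{lem:pde}
Let $A$ be a compact set that is the closure of its interior, and let $B$ be an open ball that meets both $A$ and its complement. If $P1_A=0$ on $B$ for some nonzero $P\in\Dd$, then $\partial A$ contains an arc.
\end{lem}
\begin{proof}
The support of $1_A$ in $B$ is $Z\coloneqq A\cap B$, and $N_e(Z)\ne\varnothing$. By Theorem~\ref{thm:hormander}(i), some nonzero real polynomial $q(x,\xi)$ vanishes on $N_e(Z)$. Choose one of least total degree.

If $q$ depends on $\xi$, then minimality gives a point of $N_e(Z)$ at which $\nabla_\xi q\ne0$. The curve $x(t)$ of Theorem~\ref{thm:hormander}(ii) through this point is an arc in $\partial A$.

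Otherwise $q=q(x)$ vanishes on $\partial A\cap B$, and minimality gives $x_0\in\partial A\cap B$ with $\nabla q(x_0)\ne0$. Near $x_0$ the zero set of $q$ is a smooth hypersurface, and each of its two sides lies inside $A$ or outside $A$. Since $A$ is the closure of its interior and $x_0\in\partial A$, exactly one side lies inside. So $\partial A$ contains the hypersurface near $x_0$, and hence an arc.
\end{proof}

\subsection{The rigidity theorem}

The algebra $\Dd$ is a left and right Noetherian domain. It therefore has a division ring of fractions $\mathcal F$, in which finitely many elements have a common denominator on either side. If $u$ is an element of a left $\Dd$-module $\Mm$, then $1\otimes u$ vanishes in $\mathcal F\otimes_\Dd\Mm$ exactly when $Pu=0$ for some nonzero $P\in\Dd$ (see \cite[Chapters~6 and~10]{GW04}).

\begin{proof}[Proof of Theorem~\ref{thm:intro_rigid}]
Suppose that $\gamma_{n,a}\to\id$ is a sequence of counterexamples. Put $\eta_{n,a}\coloneqq\gamma_{n,a}^{-1}\gamma_{n,1}$, and shrink $B$ slightly so that it still meets every $A_a$. For large $n$ we have $\sum_a1_{A_a}\circ\eta_{n,a}=1$ almost everywhere on $B$. Fix a norm on the affine maps and let $\eps_n\coloneqq\max_a\|\eta_{n,a}-\id\|>0$.

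Pass to a subsequence on which, for each $a$ and $b$, the norm $\|\eta_{n,a}-\eta_{n,b}\|$ is either $O(\eps_n^j)$ for every $j$ or bounded below by a fixed power of $\eps_n$. The first alternative is an equivalence relation. It has $m\ge2$ classes, because $\eta_{n,1}=\id$. Relabel so that $1,\ldots,m$ represent the classes, and let $F_l$ be the sum of the functions $1_{A_a}$ over the class of $l$. For $\phi\in C_c^\infty(B)$, a change of variables shows that $\int(1_{A_a}\circ\eta)\phi$ is a smooth function of the affine map $\eta$ near $\id$. So, when tested against any such $\phi$,
\begin{equation}\label{eq:flat}
\sum_{l=1}^mF_l\circ\eta_{n,l}=1+O(\eps_n^j)\quad\text{for every }j.
\end{equation}

We claim that $PF_1=0$ on $B$ for some nonzero $P\in\Dd$. This suffices. Indeed, on $B$ the function $F_1$ is almost everywhere the indicator of a union $A$ of some of the $A_a$, and $B\not\subseteq A$ because $m\ge2$. Lemma~\ref{lem:pde} gives an arc in $\partial A\subseteq\bigcup_a\partial A_a$. By the Baire category theorem one $\partial A_a$ contains a subarc, contrary to hypothesis.

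Suppose that the claim fails, and let $\Mm$ be the left $\Dd$-module of distributions on $B$ generated by $F_1,\ldots,F_m$. There is a left $\mathcal F$-linear functional on $\mathcal F\otimes_\Dd\Mm$ that does not vanish at $1\otimes F_1$. Multiplying it on the right by a common denominator gives a $\Dd$-linear map
\[
\theta\colon\Mm\to\Dd,\qquad L_l\coloneqq\theta(F_l),\qquad L_1\ne0.
\]
The constant $1=\sum_lF_l$ is annihilated by $\partial_1$, and $\Dd$ is a domain, so $\theta(1)=0$.

Fix $j$ and consider the Taylor operators
\[
P_{n,l}\coloneqq\sum_{|\beta|<j}\frac{(\eta_{n,l}(x)-x)^\beta}{\beta!}\,\partial^\beta.
\]
These lie in a fixed finite-dimensional subspace of $\Dd$. Apply Taylor's formula to the smooth function $\eta\mapsto\int(F_l\circ\eta)\phi$. Its derivatives at $\id$ are given by the chain rule, as one sees by mollifying $F_l$. So $F_l\circ\eta_{n,l}=P_{n,l}F_l+O(\eps_n^j)$ against each test function. By \eqref{eq:flat}, the distributions $\sum_lP_{n,l}F_l-1$ are $O(\eps_n^j)$ against each test function. They lie in a fixed finite-dimensional subspace of $\Mm$, so they are $O(\eps_n^j)$ in any norm on that subspace. Applying the linear map $\theta$ gives
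\begin{equation}\label{eq:small}
\sum_{l=1}^mP_{n,l}L_l=O(\eps_n^j)
\end{equation}
in a finite-dimensional subspace of $\Dd$.

We contradict \eqref{eq:small} by interpolation. Let $a_\alpha(x)\partial^\alpha$ be a nonzero term of highest order in $L_1$, and let $e$ exceed the orders of all the $L_l$. Along a subsequence, the maps $(\eta_{n,l}-\id)/\|\eta_{n,l}-\id\|$ with $2\le l\le m$ converge to nonzero affine maps. Choose $x_0\in\RR^d$ at which none of these limits vanishes and $a_\alpha(x_0)\ne0$. Put $y_{n,l}\coloneqq\eta_{n,l}(x_0)$. Then $y_{n,1}=x_0$, and there is $j_0$ with $|y_{n,l}-x_0|\ge\eps_n^{j_0}$ for all $l\ge2$ and large $n$. The polynomials
\[
\psi_n(y)\coloneqq(y-x_0)^\alpha\prod_{l=2}^m|y-y_{n,l}|^{2e}
\]
have fixed degree and bounded coefficients. Take $j$ greater than $2emj_0$ and than the degrees of all the $L_l\psi_n$. Taylor's formula is then exact for $L_l\psi_n$, so
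\[
\sum_{l=1}^m(P_{n,l}L_l\psi_n)(x_0)=\sum_{l=1}^m(L_l\psi_n)(y_{n,l})
=\alpha!\,a_\alpha(x_0)\prod_{l=2}^m|x_0-y_{n,l}|^{2e}.
\]
The left side is $O(\eps_n^j)$ by \eqref{eq:small}. The modulus of the right side is at least a positive multiple of $\eps_n^{2emj_0}$. This contradiction proves the claim.
\end{proof}

\subsection{Rigidity of families of pieces}

We return to the setting of Assumption~\ref{ass}.

\begin{lem}\label{lem:arc}
If $\partial K$ contains an arc, then it contains a line segment.
\end{lem}
\begin{proof}
For $f\in\Gamma$ we have $f(\interior K)\subseteq\interior K$, so $\partial K\subseteq\bigcup_{f\in\Gamma_s}f(\partial K)$. Magnify by $1/s$ about a point of the arc other than an endpoint. By \eqref{eq:M}, the part of the magnified arc in the unit ball is covered by at most $M$ sets $f(\partial K)$ with $f\in\Qq$. Letting $s\to0$ along a suitable sequence, we find a diameter of the unit ball covered by at most $M$ such sets. One of them contains a segment by the Baire category theorem.
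\end{proof}

\begin{cor}\label{cor:rigid}
Suppose that $\partial K$ contains no segment. Let $B$ be an open ball, let $f_{n,i}\to f_i$ in $G$ for $1\le i\le m$, and let $\{1,\ldots,m\}$ be partitioned into blocks. Assume that
\begin{enumerate}[label=(\roman*)]
\item for each $n$ the pieces $f_{n,i}$ cover $B$;
\item $B\cap\interior(f_{n,i}K)\cap\interior(f_{n,j}K)=\varnothing$ when $i$ and $j$ lie in different blocks;
\item $f_{n,i}^{-1}f_{n,j}$ is independent of $n$ when $i$ and $j$ lie in the same block; and
\item each block contains an index $i$ such that $f_i$ meets $B$.
\end{enumerate}
Then $f_{n,i}^{-1}f_{n,j}$ is eventually constant for all $i$ and $j$.
\end{cor}
\begin{proof}
For a block $a$ put $A_a\coloneqq\bigcup_{i\in a}f_iK$. By (iii), the similarity $\gamma_{n,a}\coloneqq f_{n,i}f_i^{-1}$ does not depend on $i\in a$. Conditions (i) and (ii) pass to the limit and $\partial K$ is null, so $\sum_a1_{A_a}=\sum_a1_{\gamma_{n,a}A_a}=1$ almost everywhere on $B$. No $\partial A_a$ contains an arc, by Lemma~\ref{lem:arc} and the Baire category theorem. Theorem~\ref{thm:intro_rigid} shows that the $\gamma_{n,a}$ agree for large $n$.
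\end{proof}

\section{Attractors in higher dimensions}\label{sec:higher}

Corollary~\ref{cor:rigid} does not apply directly to cylinders, because different blocks might overlap in very thin sets. In this section we remove that obstacle. Until Subsection~\ref{subsec:examples} we assume that $\partial K$ contains no segment.

\subsection{Recurrence of chains}

For a hierarchy $H$, let $k(H)$ be the number of its regions that contain $0$. By Lemma~\ref{lem:components} we have $1\le k(H)\le M$. A \emph{descent} in $H$ is an infinite chain of pairs of pieces of $H$, all of which contain $0$.

\begin{prop}\label{prop:recurrence}
For each $k\ge1$ there is a finite set $E_k\subseteq G$ such that every descent in a hierarchy $H$ with $k(H)\ge k$ takes a value in $E_k$.
\end{prop}
\begin{proof}
The statement is vacuous for $k>M$, and we use downward induction. Suppose that $E_{k+1}$ exists and $E_k$ does not. Choose hierarchies $H_n$ with $k(H_n)\ge k$, and descents $\pi_n$ in $H_n$, such that $\pi_n$ avoids the first $n$ values of each of $\pi_1,\ldots,\pi_{n-1}$. Then
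\begin{equation}\label{eq:escape}
\text{each element of $G$ is a value of only finitely many }\pi_n.
\end{equation}
Discarding initial pairs and applying dilations, we may assume that each $\pi_n$ begins with a balanced pair of size at least $1$.

For $0<s\le1$ define the \emph{window} $W_n(s)\coloneqq H_n\cap\delta_s\Qq$. It has at most $M$ pieces and covers $\ol B(0,s)$. It also contains both members of the first pair of $\pi_n$ of size at most $s$.

A \emph{zoom} consists of a subsequence of the indices $n$, scales $s_n\in(0,1]$, and enumerations
\[
\delta_{s_n}^{-1}W_n(s_n)=\{f_{n,1},\ldots,f_{n,m}\}
\]
such that each $f_{n,i}$ converges to some $f_i\in\Qq$, and each sequence $(f_{n,i}^{-1}f_{n,j})_n$ is either constant or injective. Any choice of scales along a subsequence gives a zoom after passing to a further subsequence. We put $i$ and $j$ in the same \emph{class} if $f_{n,i}^{-1}f_{n,j}$ is constant. An index $i$, and each piece carrying it, is \emph{central} if $0\in f_iK$. For large $n$ the noncentral pieces miss a fixed ball about $0$, so the central pieces cover that ball. The \emph{rank} of a zoom is the number of classes that contain a central index.

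Choose a zoom of least rank $c$. Passing to its subsequence and replacing $H_n$ and $\pi_n$ by their images under $\delta_{s_n}^{-1}$, we may assume that its scales are all $1$. Every zoom of the new sequence still has rank at least $c$. Label the classes of the chosen zoom that contain central indices by $1,\ldots,c$. Choose $0<b\le\rho^2$ so that, for large $n$, only central pieces of $W_n(1)$ meet $\ol B(0,b)$. We say that a piece of $H_n$ has \emph{colour} $a$ if it descends from a central piece of $W_n(1)$ in class $a$. By \ref{H2}, every piece of $W_n(s)$ with $s\le b$ has at least one colour.

\smallskip
\emph{Step 1: if $s_n\le1$ and $\delta_{s_n}^{-1}H_n\to H$ along a subsequence, then $k(H)\ge k+1$.}
Refine the subsequence to a zoom. Partition its central indices according to the components of $\delta_{s_n}^{-1}H_n$. We may assume that this partition is independent of $n$, and it has at least $k$ blocks. By Lemma~\ref{lem:limits}, the partition according to the components of $H$ refines it, and $f_{n,i}^{-1}f_{n,j}$ is constant within each block of the finer partition.

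If $k(H)\le k$, the two partitions coincide. Then Corollary~\ref{cor:rigid} applies on a small ball about $0$, so $f_{n,i}^{-1}f_{n,j}$ is constant for all central $i$ and $j$. A pair of $\pi_n$ is among the central pieces, which contradicts \eqref{eq:escape}.

\smallskip
\emph{Step 2: there is a finite set $E'$ such that, for all large $n$ and all $s\le b$, every pair of pieces of $W_n(s)$ with a common colour has value in $E'$.}
Let $E$ be the union of $E_{k+1}$ and the finite set of values of pairs within a class of the chosen zoom. Call a pair \emph{close} if both its members meet $\ol B(0,\rho^{-2}t)$, where $t$ is its size. We claim that there is $\ell$ with the following property. For $n\ge\ell$, every chain of $\ell$ steps through close pairs in $H_n$ that starts with size at most $1$ and value in $E$ takes a later value in $E$.

If not, there are such chains with no later value in $E$, with both $n$ and $\ell$ tending to infinity. Dilate each so that its first pair has size $1$. Along a subsequence the first value is constant, the first pair and the hierarchy converge, and each individual step is eventually constant. We obtain an infinite chain in a limit hierarchy $H$ whose values after the first avoid $E$. The last pairs of the finite chains are close and their sizes tend to $0$, so every piece of the limit chain contains $0$. Deleting the first pair leaves a descent that avoids $E_{k+1}$. Since $k(H)\ge k+1$ by Step~1, this is impossible.

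Now let $f',g'\in W_n(s)$ descend from pieces $f,g\in W_n(1)$ in the same class. Form a chain from $(f,g)$ by following words that lead to $f'$ and $g'$, and stop when a member of largest ratio has reached its target. All its pairs are close, so by the claim all its values lie within $\ell$ steps of $E$. The last pair has size at most $s$. So $f'$ and $g'$ are obtained from its members by words of ratio at least $\rho^2$. This leaves finitely many possibilities for $(f')^{-1}g'$.

\smallskip
\emph{Step 3: the colours stay apart.}
Consider any zoom with $s_n\le b$, refined so that the colours of each index do not depend on $n$. By Step~2, indices with a common colour lie in one class. There are $c$ colours and the rank is at least $c$. Hence each index has exactly one colour, the classes are precisely the colours, and each colour has a central index. Limit pieces of different colours have disjoint interiors. Otherwise \ref{H4} would confine the corresponding values $f_{n,i}^{-1}f_{n,j}$ to a finite set, and the indices would be in one class.

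Call a family of at most $M$ pieces in $\Qq$, each given one of the colours $1,\ldots,c$, \emph{exact} if
\begin{itemize}
\item it covers $B(0,1)$;
\item interiors of pieces of different colours do not meet within $B(0,1)$;
\item pairs of the same colour have values in $E'$; and
\item each colour has a piece containing $0$.
\end{itemize}
The values of all pairs in all exact families form a finite set $F$. Otherwise the compactness of $\Qq$ would give a convergent sequence of exact families contradicting Corollary~\ref{cor:rigid}.

The limit of every zoom with $s_n\le b$ is exact, and the scales $s_n$ were arbitrary. So for all large $n$ and all $s\le b$, each piece of $W_n(s)$ has a unique colour and every colour occurs. Moreover, there is an exact family $\{\tilde f \mid f\in W_n(s)\}$ with the same colours, and with the same values within each colour, such that
\begin{equation}\label{eq:near}
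\delta_s^{-1}f\tilde f^{-1}\to\id\quad\text{as }n\to\infty,\text{ uniformly in }s\le b\text{ and }f\in W_n(s).
\end{equation}

\smallskip
\emph{Step 4: one correction serves at all scales.}
Let $n$ be large and $s\le b$. Take $f,g\in W_n(s)$ of colours $1$ and $a$, and let $w$ be the element of $F$ nearest to $f^{-1}g$. Define
\[
\gamma_{n,a}\coloneqq fwg^{-1}.
\]
Since $F$ is finite, \eqref{eq:near} gives $w=\tilde f^{-1}\tilde g$, so $\gamma_{n,a}=(f\tilde f^{-1})(g\tilde g^{-1})^{-1}$. The product $g\tilde g^{-1}$ depends only on the colour of $g$, and likewise for $f$. So $\gamma_{n,a}$ does not depend on the choice of $f$ and $g$.

It does not depend on $s$ either. Let $\rho s\le s'\le s$. A piece of $W_n(s')$ has an ancestor of the same colour, possibly itself, with ratio in $[\rho s',s']$. This ancestor lies in both $W_n(s')$ and $W_n(s)$. So the same $f$ and $g$ can be used at both scales.

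By \eqref{eq:near}, $\delta_s^{-1}\gamma_{n,a}\delta_s\to\id$ uniformly in $s\le b$. For large $n$ this gives $|\gamma_{n,a}(0)|\le s$ for all $s\le b$. So $\gamma_{n,a}$ is linear and commutes with dilations, and $\gamma_{n,a}\to\id$.

Let $A_{n,a}$ be the union of the sets $fK$ over the central pieces $f\in W_n(1)$ in class $a$. Inside $\ol B(0,s)$ it agrees with the union of the pieces of colour $a$ in $W_n(s)$. For $g$ of colour $a$ we have $\gamma_{n,a}g=(f\tilde f^{-1})\tilde g$, so the corrected window is the image of an exact family under a single similarity. Taking $s=b$ and using \eqref{eq:near}, we obtain for large $n$
\begin{equation}\label{eq:corrected}
\sum_{a=1}^c1_{\gamma_{n,a}A_{n,a}}=1\quad\text{almost everywhere on }B(0,b/2).
\end{equation}

\smallskip
\emph{Step 5: the correction is trivial.}
Fix a large $n$. The function $u\coloneqq\sum_a1_{A_{n,a}}-1$ is nonnegative on $B(0,b)$. The measure $d\nu=|x|^{-d}\,dx$ is invariant under linear similarities. For the annulus $R_t\coloneqq\{t<|x|<b/2\}$, equation \eqref{eq:corrected} gives
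\[
\int_{R_t}u\,d\nu=\sum_a\big(\nu(A_{n,a}\cap R_t)-\nu(A_{n,a}\cap\gamma_{n,a}^{-1}R_t)\big)
\le\sum_a\nu\big(R_t\setminus\gamma_{n,a}^{-1}R_t\big).
\]
The right side is bounded independently of $t$. So $u$ is $\nu$-integrable near $0$, and
\begin{equation}\label{eq:density}
s^{-d}\int_{B(0,s)}u\,dx\le\int_{B(0,s)}u\,d\nu\to0\quad\text{as }s\to0.
\end{equation}

Keeping $n$ fixed, let $s\to0$ along a sequence for which the coloured families $\delta_s^{-1}W_n(s)$ converge. By \eqref{eq:density}, interiors of limit pieces of different colours do not meet in $B(0,1)$. Every colour occurs at every scale, so $0\in A_{n,a}$ for each $a$. The limit family is therefore exact. Take limit pieces $f$ and $g$ of colours $1$ and $a$. Then $f^{-1}g\in F$ by exactness, and $f^{-1}\gamma_{n,a}g\in F$ by Step~4. Since $F$ is finite, $\Qq$ is compact and $\gamma_{n,a}\to\id$, it follows that $\gamma_{n,a}=\id$ for all $a$ once $n$ is large.

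So for all large $n$ every pair in $W_n(b)$ has value in $F$. One of these pairs belongs to $\pi_n$, which contradicts \eqref{eq:escape}.
\end{proof}

\subsection{Finitely many relative positions}

\begin{thm}\label{thm:flc}
Let $d\ge2$, let Assumption~\ref{ass} hold, and suppose that $\partial K$ contains no segment. For every $R\ge0$ the set
\[
\mathcal N_R\coloneqq\bigcup_{0<s<1}\{f^{-1}g \mid f,g\in\Gamma_s,\ \dist(fK,gK)\le Rs\}
\]
is finite. In particular, $\Ee(V)$ is finite for every bounded set $V$.
\end{thm}
\begin{proof}
Consider the chains that start at $(\id,\id)$ and in which the two members of each pair meet. Their values are the vertices of a rooted directed graph of finite out-degree, and they include $\mathcal N_0$ by Lemma~\ref{lem:chain}. If this graph were infinite, K\"onig's lemma would give an infinite chain $(f_m,g_m)$ in $\Gamma$ with distinct values and with $f_mK\cap g_mK\ne\varnothing$ for all $m$. These nested compact sets have a common point. After translating that point to $0$, a tail of the chain is a descent in a translate of $H_*$ that avoids $E_1$. This contradicts Proposition~\ref{prop:recurrence}, so $\mathcal N_0$ is finite.

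Given $R$, choose $p\in\Gamma$ that maps the closed $R$-neighbourhood of $K$ into $K$. Let $f,g\in\Gamma_s$ with $\dist(fK,gK)\le Rs$. Then $pfK$ and $pgK$ are joined by a segment in $K$ of length at most $Rr(p)s$. By \eqref{eq:M}, the number of pieces of $\Gamma_{r(p)s}$ that meet this segment is bounded in terms of $R$. These pieces cover the segment, so they link $pf$ to $pg$ by a sequence in which consecutive pieces meet. Hence $f^{-1}g$ is a product of a bounded number of elements of $\mathcal N_0$.

Finally, if $V$ is bounded, then $\Ee(V)\subseteq\mathcal N_R$ for some $R$.
\end{proof}

This proves Theorem~\ref{thm:intro_higher}.

\subsection{Examples}\label{subsec:examples}

For $\beta\in\CC$ with $|\beta|>1$ and a finite set $D\subseteq\CC$, put
\[
K(\beta,D)\coloneqq\Big\{\sum_{j\ge1}d_j\beta^{-j} \Bigm| d_j\in D\Big\},\qquad
Y(\beta,D)\coloneqq\Big\{\sum_{j=0}^ne_j\beta^j \Bigm| n\ge0,\ e_j\in D-D\Big\}.
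\]
When $\beta>1$ and $K(\beta,D)$ is a real interval, the following dichotomy is a consequence of Feng's theorem \cite{Fen16}.

\begin{cor}\label{cor:complex}
Suppose that $\arg\beta\notin\pi\QQ$ and $\dim_HK(\beta,D)=2$. Then either $0$ is an accumulation point of $Y(\beta,D)$, or $Y(\beta,D)$ has no accumulation point in $\CC$.
\end{cor}
\begin{proof}
The set $K=K(\beta,D)$ is the attractor of the maps $z\mapsto(z+d)/\beta$ with $d\in D$. The neighbour maps between words of equal length are the translations by elements of $Y(\beta,D)$. Suppose that $0$ is isolated in $Y(\beta,D)$, so that the weak separation condition holds. By Theorem~\ref{thm:flc} it suffices to show that $\partial K$ contains no segment.

Suppose that it contains a segment in direction $v$. For large $n$, a subsegment of length $|\beta|^{-n}$ is covered by boundedly many sets $S_\sigma(\partial K)$ with $\sigma$ of length $n$. So $\partial K$ meets some unit segment in direction $\beta^nv$ in a set of length at least a constant $c>0$. These directions are dense.

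We now use C\'ordoba's argument \cite{Cor77}. For small $t>0$, choose about $1/t$ of these directions that are $t$-separated. Thicken the corresponding subsets of $\partial K$ by $t$ in the normal direction to obtain sets $T_i$. Then $\sum_i|T_i|$ is bounded below. Two strips of width $2t$ at angle $\vartheta$ meet in area $O(t^2/\vartheta)$, so $\sum_{i,j}|T_i\cap T_j|=O(\log(1/t))$. By the Cauchy--Schwarz inequality, the $t$-neighbourhood of $\partial K$ has area at least a positive multiple of $1/\log(1/t)$. This contradicts the porosity of $\partial K$.
\end{proof}

The last two examples show that the conclusion of Theorem~\ref{thm:flc} needs both $d\ge2$ and the hypothesis on segments.

\begin{example}
Choose $0<a<1$ with $\log a/\log(1-a)$ irrational. The maps $S_1(x)=ax$ and $S_2(x)=(1-a)x+a$ have attractor $[0,1]$ and satisfy the open set condition. The cylinders $S_1S_2^m(K)$ and $S_2S_1^n(K)$ touch at $a$, and their relative ratios at a common generation take infinitely many values. So $\mathcal N_0$ is infinite, although $\Ee((0,1))=\{\id\}$.
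\end{example}

\begin{example}[Kenyon \cite{Ken92b}]\label{ex:kenyon}
Let $\alpha$ be irrational. Consider the nine maps $x\mapsto(x+v)/3$ of the plane, where $v$ is $(-1,j)$, $(0,j)$ or $(1,j+\alpha)$ with $j\in\{-1,0,1\}$. The attractor is a tile made of vertical unit segments, and the open set condition holds. Adjacent columns of cylinders meet along vertical segments at infinitely many different offsets. So $\Ee(V)$ is infinite whenever $V\supseteq K$, while $\Ee(\interior K)=\{\id\}$. We do not know whether $\Ee(\interior K)$ is finite for every system satisfying Assumption~\ref{ass}.
\end{example}

\end{document}
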